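\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\newtheorem*{construction}{Construction}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\id}{{\rm id}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title{Which Compact Spaces Force Computable Points?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kihara constructed a contractible planar $\Pi^0_1$ continuum without computable points, and asked which topological assumptions force computability properties on a $\Pi^0_1$ set.
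For the existence of computable points, we answer this for all compact metrizable spaces, relative to all sufficiently strong oracles.
Every such space has a topologically defined set of {\em persistent} points.
In every $\Pi^0_1$ copy of the space the computable points are dense in this set, and some $\Pi^0_1$ copy has no computable point outside it.
For absolute neighborhood retracts we describe persistence by a condition on self-maps.
A locally connected curve forces computable points if and only if it contains an arc of local cut points.
For effectively presented curves this needs no oracle: for instance, the Sierpi\'nski gasket and carpet have planar $\Pi^0_1$ copies without computable points.
For arbitrary curves there is no Borel criterion, since the property is complete analytic.
\end{abstract}

\section{Background}

A nonempty $\Pi^0_1$ subset of the unit interval need not contain a computable point, but the topology of a set can exclude this behavior.
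Miller \cite{Mil} proved that Euclidean $\Pi^0_1$ spheres are computable and that computable points are dense in $\Pi^0_1$ cells.
Iljazovi\'c \cite{Ilj} found computable points in decomposable chainable continua, and Iljazovi\'c and Valid\v{z}i\'c \cite{IV} found them near every point with a Euclidean neighborhood; see also \cite{IK,CCHI}.
In the opposite direction, Kihara \cite{Kih} solved a problem of Le Roux and Ziegler \cite{RZ} by building a planar $\Pi^0_1$ Cantor fan without computable points.
Brattka, Le Roux, Miller and Pauly \cite{BLMP} then showed that finding a point in a planar continuum is as hard as weak K\"onig's lemma.
Each of these results treats one family of spaces by its own method.
The general problem, put forward in \cite{Kih}, is to determine which topological assumptions force a given computability property.

This problem is well understood when the property is computability of the whole set.
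Amir and Hoyrup solved it for finite simplicial complexes \cite{AH1}.
In \cite{AH2} they pointed out that a general answer must be relativized, since most compact spaces have no $\Pi^0_1$ copy at all.
They proved that, relative to a suitable oracle, all $\Pi^0_1$ copies of $X$ are computable exactly when small deformations of $X$ cannot converge to a proper subset.
To our knowledge, no characterization was known for the existence of a computable point, even among locally connected curves.

The obvious analogue of their criterion is false.
Call a point {\em stable} if small deformations cannot pull the space away from it.
The vertex of the Cantor fan is stable, and yet Kihara's fan has no computable point.
An algorithm has to commit itself to smaller and smaller balls while the set is still being deformed.
So its current ball must contain a stable point after each deformation, that point must have the same property, and so on forever.
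We call the points for which this can be kept up {\em persistent}.

In this paper we show that persistence is the only topological source of computable points.
{\em For every compact metrizable space and all sufficiently strong oracles, the computable points are dense in the persistent part of every $\Pi^0_1$ copy, and some $\Pi^0_1$ copy has no other computable points} (Theorem \ref{thm:main} and Corollary \ref{cor:main}).
We then determine how explicit this criterion can be made.
For absolute neighborhood retracts it reduces to a condition on self-maps (Theorem \ref{thm:anr}).
For locally connected curves it reduces to the existence of an arc of local cut points (Theorem \ref{thm:peano}).
The latter result rests on a general Non-Basis Theorem which uses no oracle (Theorem \ref{thm:nonbasis}).
As special cases we recover Kihara's fan, and we answer negatively his question whether locally connected planar $\Pi^0_1$ sets contain computable points.
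For arbitrary curves the criterion is complete analytic (Theorem \ref{thm:analytic}), so no Borel condition can replace it.
Finally, we classify fans and smooth dendroids, and prove a dichotomy for homogeneous spaces.

Some of our methods have earlier sources.
Small deformations and generic copies of compact sets are used in \cite{AH1,AH2,HKS}, and the method of generic copies goes back to computable structure theory \cite{AKMS}.
Stable points are a variant of a notion of Borsuk and Jaworowski \cite{BJ}.
The idea of sliding an unavoidable point along a thin neighborhood of the set is taken from \cite{Mil,Kih}.

\section{Preliminaries}

\noindent
{\bf Basic Notation:}
A {\em cube} is a space $M=[0,1]^m$ with $1\leq m\leq\omega$, with the metric $d(z,w)=\max_j2^{-j}|z_j-w_j|$.
The Hilbert cube $[0,1]^\omega$ is denoted by $Q$.
We write $B(x;r)$ for an open ball, and $\hat B$ for the closure of a ball $B$.
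A {\em rational open set} is a finite union of rational balls.
Maps between topological spaces are continuous.
We write $d(f,g)$ for the uniform distance, and put $\|f\|=\sup_zd(f(z),z)$, where $z$ ranges over the domain of $f$.
The homeomorphisms of $M$ form a Polish group $H=H(M)$, and we put $H_\eps=\{h\in H:\|h\|<\eps\}$.
Note that $\|h^{-1}\|=\|h\|$ and $\|gh\|\leq\|g\|+\|h\|$.

\medskip

\noindent
{\bf Continuum Theory:}
A {\em compactum} is a nonempty compact metrizable space, a {\em continuum} is a connected compactum, and a {\em curve} is a one-dimensional continuum.
A {\em Peano} continuum is a locally connected one.
Every connected open subset $U$ of a Peano continuum is arcwise connected, and each compact subset of $U$ lies in a subcontinuum of $U$; see \cite{Nad}.
For absolute neighborhood retracts (ANRs) and locally $(n-1)$-connected ($LC^{n-1}$) spaces, see \cite{Bor}.
We call a compactum $X\subseteq Q$ {\em inner} if $X\subseteq[1/3,2/3]^\omega$.
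We use the following classical facts.
\begin{enumerate}
\item[(T1)] (Kuratowski--Dugundji; see \cite{Bor}.)
Let $F$ be a closed subset of a compactum $T$.
A map from $F$ to a metrizable space $Y$ extends over a neighborhood of $F$ if $Y$ is an ANR, or if $\dim T\leq n$ and $Y$ is $LC^{n-1}$.
It extends over $T$ if $\dim T\leq 1$ and $Y$ is a connected open subset of a cube.
\item[(T2)] (See \cite{HW}.)
If $M'=Q$, or $M'=[0,1]^m$ with $m\geq 2\dim X+1$, then the embeddings are dense among the maps from the compactum $X$ to $M'$.
\item[(T3)] (Homeomorphism extension for $Z$-sets; see \cite[Chapter 6]{vM}.)
A homeomorphism between inner compacta extends to a homeomorphism of $Q$.
If $X$ is inner, then for every $\eps>0$ there is $\delta>0$ such that every map $f:X\to Q$ with $\|f\|<\delta$ is a uniform limit of maps $h\res X$ with $h\in H_\eps$.
\item[(T4)] (Tietze's theorem and convexity.)
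If $X\subseteq M$ is compact, a map $f:X\to M$ with $\|f\|<\eta$ extends to a map $g:M\to M$ with $\|g\|<\eta$.
\end{enumerate}

\noindent
{\bf Computability Theory:}
A {\em name} of $z\in M$ is a sequence of rational balls containing $z$ whose $n$-th member has radius less than $2^{-n}$.
A point is {\em computable} if it has a computable name or, equivalently, if the set of rational balls containing it is c.e.
A compact set $K\subseteq M$ is $\Pi^0_1$ if and only if the set of rational open sets including $K$ is c.e.
It is {\em c.e.}\ if the set of rational balls meeting it is c.e., and {\em computable} if it is both $\Pi^0_1$ and c.e.
Suppose that a closed set $F$ meets a rational ball $O$, and that we can enumerate the rational balls $B$ with $\hat B\subseteq O$ that meet $F$.
Then a nested sequence of such balls yields a computable point of $F\cap O$.
In particular, computable points are dense in c.e.\ closed sets.

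All these notions relativize to an oracle $A$.
A statement holds {\em for all large $A$} if it holds for all $A\geq_TA_0$, for some $A_0$.
A {\em copy} of $X$ is a subset of a cube homeomorphic to $X$.
Nothing is gained by allowing effectively compact subsets of other computable metric spaces, since they embed computably in $Q$ \cite{AH2}.

\begin{definition}
A compactum $X$ {\em forces computable points} if, for all large $A$, every $\Pi^0_1(A)$ copy of $X$ contains an $A$-computable point.
\end{definition}

\noindent
{\bf Persistence:}
Let $X\subseteq M$ be a compactum.
A point $x\in X$ is {\em $\eps$-stable} if for every neighborhood $B$ of $x$ in $M$ there is a neighborhood $N$ of $X$ such that $h(X)$ meets $B$ whenever $h\in H_\eps$ and $h(X)\subseteq N$.
These points form a closed set $S_\eps$.
A point is {\em stable} if it is $\eps$-stable for some $\eps>0$.
The following is the hereditary form of this notion.

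\begin{definition}
Let $\VV\subseteq H$ be open.
A set $Z\subseteq\VV\times X$ is an {\em anchor over $\VV$} if, for every $(g,x)\in Z$ and every neighborhood $B$ of $g(x)$, there is a neighborhood $N$ of $g(X)$ such that
\begin{equation}\label{eq:anchor}
(\forall h\in\VV)\ \big[\,h(X)\subseteq N\ \Longrightarrow\ (\exists y)\;(h,y)\in Z\;\&\;h(y)\in B\,\big].
\end{equation}
A point $x$ is {\em persistent} if $(g,x)$ belongs to an anchor for some $g$.
We write $\Per(X)$ for the set of persistent points.
\end{definition}

\begin{lemma}\label{lem:basic}~
\begin{enumerate}
\item If $x\in\Per(X)$ and $g\in H$, then $(g,x)$ belongs to an anchor over every sufficiently small open neighborhood of $g$.
In particular, $x$ is stable.
\item $\Per(\rho(X))=\rho(\Per(X))$ for every $\rho\in H$.
\item There is a largest anchor $Z_\VV$ over $\VV$.
Its sections $\{x:(g,x)\in Z_\VV\}$ are closed, and $\Per(X)$ is $F_\sigma$.
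\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be an anchor over $\VV$.
Its restriction to an open subset of $\VV$ is an anchor over that subset.
The set $\{(\rho g,x):(g,x)\in Z\}$ is an anchor over $\rho\VV$, and $\{(g\rho^{-1},\rho(x)):(g,x)\in Z\}$ is an anchor for $\rho(X)$ over $\VV\rho^{-1}$.
This gives (1) and (2).
A union of anchors over $\VV$ is an anchor, and so is the set obtained from an anchor by closing each section.
Finally, by (1), $\Per(X)$ is the union of the sections at $\id$ of the anchors $Z_{H_{1/n}}$.
\end{proof}

For an abstract compactum $X$, stability and persistence refer to an inner copy in $Q$.
By (T3), the choice of the copy does not matter.
The next lemma is our source of anchors.

\begin{lemma}\label{lem:test}
Let $Y\subseteq X$, let $O$ be open in $X$, and let $\eps>0$.
Suppose that for all $y\in Y\cap O$ and $\beta>0$ there is a neighborhood $N$ of $X$ such that $h(Y)$ meets $B(y;\beta)$ whenever $h\in H_\eps$ and $h(X)\subseteq N$.
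Then $Y\cap O\subseteq\Per(X)$.
\end{lemma}

\begin{proof}
Let $x\in Y\cap O$, and choose $\eta<\eps/2$ with $X\cap B(x;2\eta)\subseteq O$.
The set
\[Z=\{(g,y)\in H_\eta\times Y:g(y)\in B(x;\eta)\}\]
contains $(\id,x)$.
Let $(g,y)\in Z$, so that $y\in O$, and let $B\subseteq B(x;\eta)$ be a neighborhood of $g(y)$.
Choose $\beta$ with $g(B(y;\beta))\subseteq B$, and take $N$ from the hypothesis.
If $h\in H_\eta$ and $h(X)\subseteq g(N)$, then the hypothesis applies to $g^{-1}h$.
So $h(y')\in B$ for some $y'\in Y$, and then $(h,y')\in Z$.
Thus $Z$ is an anchor.
\end{proof}

\section{Incomputability of Compacta}

We state the main theorem for an arbitrary cube, so that it also covers planar and other Euclidean sets up to ambient homeomorphism.

\begin{theorem}\label{thm:main}
Let $X$ be a compactum in a cube $M$.
The following hold for all large $A$.
\begin{enumerate}
\item If $h\in H$ and $K=h(X)$ is $\Pi^0_1(A)$, then the $A$-computable points of $\Per(K)$ are dense in $\Per(K)$.
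\item There is $h\in H$ such that $K=h(X)$ is $\Pi^0_1(A)$ and all $A$-computable points of $K$ lie in $\Per(K)$.
\end{enumerate}
\end{theorem}

For the second part we consider a generic description of a generic copy.
Let $(N_j)_{j\in\nn}$ list the rational open sets, with $N_0=M$.
A finite or infinite sequence $q$ of numbers is {\em valid for $K$} if $K\subseteq N_{q(n)}$ for all $n$.
For $p\in\nn^\nn$, put $p^K(n)=p(n)$ if $K\subseteq N_{p(n)}$, and $p^K(n)=0$ otherwise.
Then $p^K$ is valid for $K$, and $K$ is $\Pi^0_1(p^K)$ whenever $p$ is onto.

\begin{lemma}\label{lem:generic}
For every oracle $A$ and comeager many $(h,p)\in H\times\nn^\nn$, all points of $h(X)$ computable from $A\oplus p^{h(X)}$ lie in $h(\Per(X))$.
\end{lemma}

\begin{proof}
Put $X'=X\setminus\Per(X)$.
If the lemma fails, then for some Turing functional $\Phi$ the Borel set
\[T=\{(h,p):\Phi(A\oplus p^{h(X)})\text{ names a point of }h(X')\}\]
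is nonmeager.
Hence it is dense in a nonempty open set $\VV\times[\sigma]$, where $[\sigma]$ is the set of extensions of a string $\sigma$.
Each condition $h(X)\subseteq N_{\sigma(n)}$ is open in $h$.
So we may shrink $\VV$ until each of these finitely many conditions holds everywhere or nowhere on $\VV$.
Then the first $|\sigma|$ values of $p^{h(X)}$ form the same string $\sigma^*$ for all $(h,p)\in\VV\times[\sigma]$.

\begin{claim}
Let $h\in\VV$, and let the string $\tau\supseteq\sigma^*$ be valid for $h(X)$.
Then there are $h'$ arbitrarily close to $h$ and $q\supseteq\tau$ valid for $h'(X)$ such that $\Phi(A\oplus q)$ names a point of $h'(X')$.
\end{claim}

Indeed, let $\tau'$ be $\tau$ with its initial segment $\sigma^*$ replaced by $\sigma$.
Take $(h',p)\in T$ with $p\supseteq\tau'$ and with $h'\in\VV$ so close to $h$ that $\tau$ is valid for $h'(X)$.
Then $q=p^{h'(X)}$ proves the claim.

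\medskip

The claim concerns a perturbation of $h$, whereas an anchor has to deal with $h$ itself.
We therefore build the perturbation into the anchor.
Choose a nonempty open $\VV'\subseteq\VV$ and $\eta>0$ with $H_\eta\VV'\subseteq\VV$.
Let $Z$ consist of those $(g,x)\in\VV'\times X'$ for which there are $\rho\in H_\eta$ and $q\supseteq\sigma^*$ valid for $\rho g(X)$ such that $\Phi(A\oplus q)$ names $\rho g(x)$.
By the claim, $Z\neq\emptyset$.
We show that $Z$ is an anchor over $\VV'$, which contradicts the definition of $X'$.

Let $\rho,q$ witness $(g,x)\in Z$, and let $B$ be an open neighborhood of $g(x)$.
Some finite $\tau$ with $\sigma^*\subseteq\tau\subseteq q$ makes $\Phi$ output a ball $V$ with $\rho^{-1}(\hat V)\subseteq B$.
Put $N=\rho^{-1}(\bigcap_{n<|\tau|}N_{\tau(n)})$, which is a neighborhood of $g(X)$.
Suppose that $h\in\VV'$ and $h(X)\subseteq N$.
Then $\rho h\in\VV$, and $\tau$ is valid for $\rho h(X)$.
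By the claim there are $\rho'$ arbitrarily close to $\rho$, a sequence $q'\supseteq\tau$ valid for $\rho'h(X)$, and $y\in X'$ such that $\Phi(A\oplus q')$ names $\rho'h(y)$.
We take $\rho'$ so close to $\rho$ that $\rho'\in H_\eta$ and $\rho'^{-1}(\hat V)\subseteq B$.
Then $(h,y)\in Z$.
Moreover $\rho'h(y)\in V$, since $q'\supseteq\tau$, and so $h(y)\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Fix a countable base $(\VV_i)$ of $H$.
Let $A_0$ be the set of triples $(i,N,B)$, with $N$ a rational open set and $B$ a rational ball, for which (\ref{eq:anchor}) holds with $\VV=\VV_i$ and $Z=Z_{\VV_i}$.
Let $A\geq_TA_0$, let $K=h(X)$ be $\Pi^0_1(A)$, and for each $i$ with $h\in\VV_i$ put
\[F_i=\{h(y):(h,y)\in Z_{\VV_i}\}.\]
By Lemma \ref{lem:basic}, these sets are closed and their union is $\Per(K)$.
A rational ball $B$ meets $F_i$ if and only if $(i,N,B)\in A_0$ for some $N\supseteq K$.
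Here one direction is the definition of an anchor, and the other follows by applying (\ref{eq:anchor}) to $h$.
So $F_i$ is c.e.\ in $A$, and its $A$-computable points are dense in it.

(2) Let $\mathcal{A}$ be the set of oracles for which (2) holds.
It is invariant under Turing equivalence.
Given any $A$, take $(h,p)$ as in Lemma \ref{lem:generic} with $p$ onto.
Then $A\oplus p^{h(X)}\in\mathcal{A}$.
So $\mathcal{A}$ is cofinal in the Turing degrees.

We check that $\mathcal{A}$ is Borel.
The orbit $\mathcal{O}=\{h(X):h\in H\}$ is Borel in the hyperspace of $M$ \cite[15.14]{Kec}.
By Lemma \ref{lem:basic}, the set $\{(K,z)\in\mathcal{O}\times M:z\in\Per(K)\}$ and its complement in $\mathcal{O}\times M$ are both analytic, hence Borel.
The set $\mathcal{A}$ is defined from these sets by quantifying over indices of $\Pi^0_1(A)$ sets and of $A$-computable points.
By Borel determinacy and Martin's cone theorem \cite{Mar1,Mar2}, a cofinal Turing invariant Borel set contains all large oracles.
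\end{proof}

\begin{cor}\label{cor:main}
Let $X$ be a compactum.
For all large $A$, the $A$-computable persistent points are dense in the persistent part of every $\Pi^0_1(A)$ copy of $X$, and some $\Pi^0_1(A)$ copy has no other $A$-computable points.
In particular, $X$ forces computable points if and only if it has a persistent point.
\end{cor}

\begin{proof}
Take $X$ inner.
Every cube embeds computably in $[1/3,2/3]^\omega$, with a computable inverse.
By (T3), every inner copy of $X$ has the form $h(X)$ with $h\in H(Q)$.
Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Incomputability of Neighborhood Retracts}

When small maps can be extended, persistence can be described without an ambient space.
For an open set $U\subseteq X$, let $\mathcal{S}(U)$ be the set of maps $f:X\to X$ such that $f(U)\subseteq U$ and $f$ is the identity outside $U$.
It is closed under composition.
We call $Y\subseteq X$ {\em immovable} if there is an open $U\supseteq Y$ such that $Y\subseteq f(Y)$ for all $f\in\mathcal{S}(U)$.

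\begin{theorem}\label{thm:anr}
Let $X$ be a compact ANR, or an $LC^{n-1}$ compactum of dimension at most $n$.
Then $\Per(X)$ is the union of the immovable subsets of $X$.
Hence $X$ forces computable points if and only if it has a nonempty immovable subset.
\end{theorem}

In this section $X$ is such a space, and it is inner.

\begin{lemma}\label{lem:push}
For every $\eta>0$ there is $\delta>0$ with the following property.
If the image of a map $h:X\to Q$ lies within $\delta$ of $X$, then there is a map $f:X\to X$ with $d(f,h)<\eta$ which agrees with $h$ on $h^{-1}(X)$.
\end{lemma}

\begin{proof}
Otherwise choose a counterexample $h_j$ for each $\delta=1/j$.
The set
\[T=(X\times\{0\}\times\{0\})\cup\bigcup_{j\geq 1}\{(h_j(x),x/j,1/j):x\in X\}\subseteq Q\times Q\times[0,1]\]
is compact, and $\dim T=\dim X$ by the countable sum theorem.
Let $\pi:T\to Q$ be the first projection.
By (T1), the restriction of $\pi$ to $\pi^{-1}(X)$ extends to a map $r$ from a neighborhood of $\pi^{-1}(X)$ into $X$.
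For large $j$, the map $r$ is defined on the $j$-th slice of $T$ and is within $\eta$ of $\pi$ there.
Then $f(x)=r(h_j(x),x/j,1/j)$ contradicts the choice of $h_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anr}]
Let $U$ witness that $Y$ is immovable, and let $x\in Y$.
Choose $r>0$ with $X\cap B(x;6r)\subseteq U$, and take $\delta\leq r$ from Lemma \ref{lem:push} for $\eta=r$.
We verify the hypothesis of Lemma \ref{lem:test} with $O=X\cap B(x;r)$ and $\eps=\delta/2$.

Let $y\in Y\cap O$ and $\beta<\eps$.
If $N$ is a small enough neighborhood of $X$, then for every $h\in H_\eps$ with $h(X)\subseteq N$, Lemma \ref{lem:push} gives $f_0:X\to X$ with $d(f_0,h\res X)<\beta$.
In particular $\|f_0\|<\delta$.
Let $\lambda:X\to[0,1]$ equal $1$ on $B(x;3r)$ and $0$ outside $B(x;4r)$.
Apply Lemma \ref{lem:push} to $\lambda f_0+(1-\lambda)\id$.
We get $f:X\to X$ with $\|f\|<2r$ which equals $f_0$ on $B(x;3r)$ and the identity outside $B(x;4r)$.
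Thus $f\in\mathcal{S}(U)$, so $y=f(y')$ for some $y'\in Y$.
Then $y'\in B(x;3r)$, hence $f_0(y')=y$ and $d(h(y'),y)<\beta$.
Therefore $x$ is persistent.

Conversely, let $(\id,x)$ belong to an anchor $Z$ over $H_\eps$.
Take $\delta$ from (T3), and let $U$ be an open neighborhood of $x$ in $X$ with $\diam(U)<\delta$.
Let $Y$ be the set of all $y$ for which there are $f\in\mathcal{S}(U)$ and a sequence $(g_j,y_j)\in Z$ such that
\[f(y)=x,\qquad g_j\res X\to f\text{ uniformly},\qquad y_j\to y.\]
Then $x\in Y\subseteq U$.
Let $y\in Y$ have these witnesses, and let $f'\in\mathcal{S}(U)$.
We show that $y\in f'(Y)$.

Since $ff'\in\mathcal{S}(U)$, we have $\|g_jf'\|<\delta$ for large $j$.
Let $N_j'$ be the neighborhood of $g_j(X)$ given by the anchor for $(g_j,y_j)$ and $B_j=g_j(B(y_j;1/j))$.
By (T3) there is $h_j\in H_\eps$ so close to $g_jf'$ on $X$ that
\[h_j(X)\subseteq N'_j,\qquad d(h_j\res X,g_jf')<1/j,\qquad d(g_j^{-1}h_j\res X,f')<1/j.\]
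So there is $y'_j$ with $(h_j,y'_j)\in Z$ and $h_j(y'_j)\in B_j$, and hence $d(f'(y_j'),y_j)<2/j$.
Along a subsequence, $y'_j$ converges to a point $y'$ with $f'(y')=y$.
The map $ff'$ and the pairs $(h_j,y'_j)$ witness that $y'\in Y$.
\end{proof}

\begin{example}
A small open ball in a manifold is immovable, because a cell does not retract onto its boundary.
In the wedge of two Hilbert cubes, every point other than the wedge point is omitted by some member of $\mathcal{S}(U)$, for each neighborhood $U$ of that point.
The wedge point cannot be omitted by a small map, but it can be moved.
So this ANR has a stable point and does not force computable points.
\end{example}

\section{Incomputability of Peano Curves}

A point $x$ of a Peano continuum is a {\em local cut point} if $U\setminus\{x\}$ is disconnected for some connected open $U\ni x$.
A {\em cut arc} is an arc consisting of local cut points.
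A Peano continuum in a cube is {\em effectively locally connected} if there is a computable function $\mu$ such that any two of its points at distance less than $2^{-\mu(n)}$ lie in a subcontinuum of diameter less than $2^{-n}$.

\begin{theorem}\label{thm:peano}
A Peano curve $X$ forces computable points if and only if it contains a cut arc.
More precisely, the following hold without an oracle, and relative to every oracle.
\begin{enumerate}
\item In every $\Pi^0_1$ copy of $X$, the computable points are dense in every cut arc.
\item If $X$ is computable and effectively locally connected, then $X$ has a $\Pi^0_1$ copy in $[0,1]^3$ all of whose computable points lie on cut arcs.
If moreover $X\subseteq(0,1)^2$, the copy can be taken in $[0,1]^2$.
\end{enumerate}
\end{theorem}

The first sentence follows from (1) and (2), since every Peano curve satisfies the hypothesis of (2) relative to all large oracles.
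Our tool for (2) is a Non-Basis Theorem for arbitrary compacta $X\subseteq M$.
It has two settings.
\begin{itemize}
\item In the {\em spatial setting}, $M'$ is a cube as in (T2), $\mathcal{M}$ is the set of all maps $M\to M$, and $\mathcal{K}$ is the set of all maps $M\to M'$.
\item In the {\em planar setting}, $M=M'=[0,1]^2$, $X\subseteq(0,1)^2$, $\mathcal{M}=H(M)$, and $\mathcal{K}$ is the set of uniform limits of members of $H(M)$.
\end{itemize}
In both settings $\mathcal{K}$ is complete and $\mathcal{K}\circ\mathcal{M}\subseteq\mathcal{K}$.
It has a uniformly computable dense sequence, whose members we call {\em rational maps}.
In the planar setting these are the rational piecewise linear homeomorphisms (see \cite{Moi}).

\begin{definition}
Let $C\subseteq X$ be closed, $B$ a rational ball, and $\eta$ a positive rational.
The triple $(C,B,\eta)$ is an {\em escape} if for every open $N\supseteq X$ there is $g\in\mathcal{M}$ with $\|g\|<\eta$, $g(X)\subseteq N$ and $g(C)\cap B=\emptyset$.
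\end{definition}

\begin{theorem}[Non-Basis Theorem]\label{thm:nonbasis}
Let $X$ be computable, and let $C_0,C_1,\dots$ be uniformly $\Pi^0_1$ subsets of $X$.
Let $W$ be a c.e.\ set of triples $(i,B,\eta)$ such that $(C_i,B,\eta)$ is an escape.
Say that $x$ is {\em covered} if, for some $i$ with $x\in C_i$, there are triples $(i,B,\eta)\in W$ with $x\in B$ and $\eta$ arbitrarily small.
Then there is an embedding $k:X\to M'$ such that $k(X)$ is $\Pi^0_1$ and $k(x)$ is incomputable for every covered point $x$.
\end{theorem}

\begin{proof}
Let $\mathcal{G}_n$ be the set of $k\in\mathcal{K}$ such that $k(x)\neq k(y)$ whenever $x,y\in X$ and $d(x,y)\geq 2^{-n}$.
It is effectively open.
It is dense by (T2) in the spatial setting, and trivially in the planar setting.
For $n=\langle e,i\rangle$ we have the requirement
\[R_n:\ \text{if machine $e$ lists the rational balls containing $z$, then $z\neq k(x)$}\]
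for all $x$ covered with index $i$.
We meet these by finite injury.

\begin{construction}
At stage $s$ we have finitely many open balls $\VV_0,\dots,\VV_l$ of $\mathcal{K}$, called {\em restraints}, with rational centers $c_n$ and rational radii $r_n$.
We start with $l=0$ and $r_0=2$, so that $\VV_0=\mathcal{K}$.
For $n\geq 1$ we maintain
\begin{equation}\label{eq:restraint}
r_n<2^{-n},\qquad d(c_n,c_{n-1})+r_n<r_{n-1},\qquad\VV_n\subseteq\mathcal{G}_n.
\end{equation}
The current map is $k_s=c_l$.
We also have a rational $\delta_s>0$, and $O_s$ denotes the open $\delta_s$-neighborhood of $k_s(X)$.
Some requirements are {\em marked}; initially none is.

Put $\omega(c,\eta)=\max\{d(c(z),c(w)):d(z,w)\leq\eta\}$.
A {\em trigger} for $R_n$, where $n=\langle e,i\rangle$, consists of an index $m$ with $n<m\leq l$, a triple $(i,B,\eta)\in W$, and a ball $V$ listed by machine $e$, such that:
\begin{enumerate}
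\item[(a)] all points of $c_m(X\setminus B)$ have distance greater than $r_m$ from $\hat V$;
\item[(b)] $d(c_m,c_n)+r_m+\omega(c_m,\eta)<r_n$.
\end{enumerate}
These conditions are c.e.\ in the codes of the objects involved.

At stage $s+1$, run their enumeration for $s$ steps.
If an unmarked requirement has a trigger, let $R_n$ be the least one; we say that it {\em acts}.
Otherwise put $n=l$.
Search for a rational map $k_{s+1}\in\VV_n\cap\mathcal{G}_{n+1}$ such that $k_{s+1}(X)\subseteq O_s$ and, if $R_n$ acts, $k_{s+1}(C_i)\cap\hat V=\emptyset$.
Discard the restraints with index greater than $n$.
Define a new $\VV_{n+1}$ with center $k_{s+1}$, so small that (\ref{eq:restraint}) holds and, if $R_n$ acts, all its members map $C_i$ off $\hat V$.
If $R_n$ acts, mark it and unmark all later requirements.
Finally choose $\delta_{s+1}<2^{-s}$ with $cl(O_{s+1})\subseteq O_s$.
\end{construction}

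\noindent
{\bf Verification.}
The conditions on $k_{s+1}$ are effectively open, and $\mathcal{G}_{n+1}$ is dense.
So the search succeeds if some member of $\mathcal{K}$ satisfies the remaining conditions.
If no requirement acts, $k_s$ does.
Suppose that $R_n$ acts.
Since $k_s\in\VV_m$, condition (a) shows that
\[N=k_s^{-1}(O_s)\cap\big(B\cup k_s^{-1}(M'\setminus\hat V)\big)\]
is a neighborhood of $X$.
Take $g$ from the escape $(C_i,B,\eta)$ for this $N$.
Then $k_sg$ maps $X$ into $O_s$ and $C_i$ off $\hat V$.
It belongs to $\VV_n$ by (b), since $d(k_sg,c_m)\leq r_m+\omega(c_m,\eta)$.

By induction, each requirement acts finitely often, and each restraint eventually takes a final value.
From now on $\VV_n,c_n,r_n$ denote the final values.
By (\ref{eq:restraint}), the maps $k_s$ converge to a map $k\in\bigcap_n\VV_n$, which is injective on $X$.
Since $k_t(X)\subseteq O_s$ for $t\geq s$ and $\delta_s\to 0$, we have $k(X)=\bigcap_scl(O_s)$.
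Hence $k(X)$ is $\Pi^0_1$.

Suppose that $x$ is covered with index $i$, and that machine $e$ lists the balls containing $z=k(x)$.
Put $n=\langle e,i\rangle$.
If $R_n$ is eventually marked forever, then $k\in\VV_{n+1}$ gives $z\notin k(C_i)$, which is false.
So $R_n$ is eventually unmarked forever.
Choose $(i,B,\eta)\in W$ with $x\in B$ and $d(k,c_n)+\omega(k,\eta)<r_n$.
By injectivity $z\notin k(X\setminus B)$, so machine $e$ lists a ball $V$ with $\hat V\cap k(X\setminus B)=\emptyset$.
Since $c_m\to k$ and $r_m\to 0$, conditions (a) and (b) hold for some $m>n$.
This trigger is available at all late stages, so $R_n$ acts again, a contradiction.
\end{proof}

Say that a closed set $C\subseteq X$ {\em evades} $x$ if there are escapes $(C,B,\eta)$ with $x\in B$ and $\eta$ arbitrarily small.
Relativizing Theorem \ref{thm:nonbasis} to any oracle which computes $X$, the sets $C_i$ and all their escapes, we obtain the following.

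\begin{cor}\label{cor:evade}
Suppose that $C_0,C_1,\dots$ are closed subsets of $X$, and every $x\in X$ belongs to some $C_i$ which evades $x$.
Then $X$ does not force computable points.
\end{cor}

Curves have two kinds of escapes.
In the next two lemmata $X$ is a curve.
In the planar setting, the closures of $D$ and $E$ are assumed to lie in $(0,1)^2$.

\begin{lemma}\label{lem:slide}
Let $C\subseteq X$ be closed and, in the planar setting, contained in an arc.
Let $D$ be a rational open set with $\hat B\subseteq D$, $C\cap\partial D=\emptyset$ and $\diam(D)<\min\{\eta,\diam(X)\}$.
Then $(C,B,\eta)$ is an escape.
\end{lemma}

\begin{proof}
Let $N\supseteq X$ be open.
The compact set $C\cap D$ meets finitely many components $G$ of $N\cap D$, and each $C\cap G$ is compact.
By the boundary bumping theorem \cite{Nad}, the closure of every component of $X\cap D$ meets $\partial D$.
Hence each of these sets $G$ contains a point $p_G\notin\hat B$.

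In the spatial setting, choose a compact neighborhood $L\subseteq G$ of $C\cap G$ in $X$.
By (T1) there is a map $L\to G$ which sends $C\cap G$ to $p_G$ and fixes the boundary of $L$ in $X$.
Combine these maps with the identity on the rest of $X$, and apply (T4).

In the planar setting, $C\cap G$ is covered by finitely many disjoint arcs in $G$.
By the Schoenflies theorem they lie in the interiors of disjoint discs in $G$, within which they can be shrunk as close to points as we wish.
Finitely many points of $G$ can be moved near $p_G$ by a homeomorphism with compact support in $G$.
So some such homeomorphism carries $C\cap G$ into $G\setminus\hat B$.
Let $g$ be the composition of these homeomorphisms over all $G$.
\end{proof}

\begin{lemma}\label{lem:bypass}
Let $B,D,E$ be rational balls with $\hat B\subseteq D$, $\hat D\subseteq E$ and $\diam(E)<\min\{\eta,\diam(X)\}$.
Suppose that $X\cap\partial D\subseteq L\subseteq E\setminus\hat B$ for some continuum $L\subseteq X$.
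Then $(X,B,\eta)$ is an escape.
\end{lemma}

\begin{proof}
We may assume that $X$ meets $D$, and hence $\partial D$.
Let $N\supseteq X$ be open, and let $G$ be the component of $(N\cap E)\setminus\hat B$ containing $L$.
In the spatial setting, use (T1) to extend the inclusion $X\cap\partial D\to G$ over $X\cap\hat D$.
Use the identity on $X\setminus D$, and apply (T4).

In the planar setting, choose a compact connected polygonal surface $P\subseteq G$ which contains $L$ in its interior and whose boundary is transversal to $\partial D$.
Let $\Omega$ be the component of $(\mathbb{R}^2\cup\{\infty\})\setminus P$ containing $\hat B$.
Its closure is a disc whose boundary lies in $G$.

Suppose that $\infty\notin\Omega$.
Then $\Omega\subseteq E$.
Since $X$ is nowhere dense, $\Omega$ contains a small disc disjoint from $X$.
Let $g$ be a homeomorphism supported in $\Omega$ which expands this disc over the compact set $\hat B\cup(\Omega\setminus N)$.
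Then $g(X)\subseteq N\setminus B$.

Suppose that $\infty\in\Omega$.
Then $\partial D\cap cl(\Omega)$ consists of finitely many disjoint crosscuts of $\Omega$.
They miss $X$, because $X\cap\partial D$ lies in the interior of $P$.
Together they separate $\hat B$ from $\infty$ in the disc $\Omega$, so a single one of them, say $\alpha$, does.
The side of $\alpha$ containing $\hat B$ is a closed disc $\Delta\subseteq E$, bounded by $\alpha$ and an arc $\beta\subseteq G$.
Identify $\Delta$ with $\{(t,ut(1-t)):t,u\in[0,1]\}$, so that $\beta$ is given by $u=0$ and $\alpha$ by $u=1$.
The homeomorphisms $u\mapsto u^j$ fix $\partial\Delta$.
Since the compact set $X\cap\Delta$ misses $\alpha$, they carry it into $G$ for large $j$.
Extend one of them by the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peano}]
For open $E\subseteq M$, write $a\sim_Eb$ if $a$ and $b$ lie in the same component $U$ of $X\cap E$.
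If moreover $a\neq b$, let $C(E,a,b)$ be the intersection of all arcs from $a$ to $b$ in $U$.
This compact set consists of $a$, $b$, and the points which separate $a$ from $b$ in $U$.
The latter are local cut points.
Let $C_1,C_2,\dots$ list these sets, for $E$ a rational ball and $a,b$ in a fixed dense sequence of $X$.

Every local cut point $x$ lies in some $C_i$ and differs from the corresponding $a,b$.
Indeed, let $x$ cut a connected open set $U'$ into two nonempty open parts.
Both have $x$ in their closure.
Choose $E\ni x$ with $X\cap E\subseteq U'$, and choose $a,b\sim_Ex$ in different parts.

\medskip

(1) We may assume that $X$ itself is $\Pi^0_1$.
Since subarcs of cut arcs are cut arcs, it suffices to find one computable point in a given cut arc.
By the Baire category theorem it has a subarc $I\subseteq C(E,a,b)\setminus\{a,b\}$ for some $E,a,b$.
Let $U$ be as above, and let $J\subseteq U$ be an arc from $a$ to $b$.
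Then $I$ is a subarc of $J$.
Intersecting $X$ with a finite union of closed rational balls, we get a $\Pi^0_1$ set $X_0$ with $J\subseteq X_0\subseteq U$.
Choose closed rational balls $D_a\ni a$ and $D_b\ni b$ such that each of $X\cap D_a$ and $X\cap D_b$ lies in a connected subset of $U\setminus I$.
Choose a rational ball $O$ which meets $I$, misses $D_a\cup D_b$, and satisfies $O\cap J\subseteq I$.

\begin{claim}
A rational ball $B$ with $\hat B\subseteq O$ meets $I$ if and only if there are rational open sets $G_a,G_b$ with disjoint closures such that
\[X_0\setminus B\subseteq G_a\cup G_b,\qquad X_0\cap D_a\subseteq G_a,\qquad X_0\cap D_b\subseteq G_b.\]
\end{claim}

If such sets exist, then $B$ meets the connected set $J$, and so it meets $I$.
Conversely, let $x\in B\cap I$.
The component of $a$ in $U\setminus\{x\}$ is clopen in $U\setminus\{x\}$, includes $X\cap D_a$, and misses $X\cap D_b$.
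It therefore splits $X_0\setminus B$ into two compact sets, which we enlarge to $G_a$ and $G_b$.

The condition in the claim is c.e.
Hence $I\cap O$ contains a computable point.

\medskip

(2) Take the dense sequence to be computable.

\begin{claim}
Uniformly in an effectively open set $E$ and a point $a$ of the sequence, the set $\{x\in X:x\sim_Ea\}$ is effectively open in $X$.
\end{claim}

Call a rational ball $V$ {\em safe} if, for some $n$, $\diam(V)<2^{-\mu(n)}$ and the closed $2^{-n}$-neighborhood of $\hat V$ lies in $E$.
The safe balls can be enumerated, they cover $E$, and each meets at most one component of $X\cap E$.
So $x\sim_Ea$ if and only if $a$ and $x$ are joined by a finite chain of safe balls whose consecutive members have a common point in $X$.
Since $X$ is c.e., the claim follows.

\medskip

By the claim, the sets $C_i$ can be listed effectively.
They are uniformly $\Pi^0_1$, because the complement of $C(E,a,b)$ is the union of the balls $B$ with $a\sim_{E\setminus\hat B}b$.
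Put $C_0=X$.
Let $W$ consist of the escapes given by Lemma \ref{lem:slide} for the sets $C_i$ with $i\geq 1$, and by Lemma \ref{lem:bypass} for $C_0$.
The hypothesis of Lemma \ref{lem:slide} is c.e.
So is that of Lemma \ref{lem:bypass}, by the claim, since $L$ exists exactly when the $\Pi^0_1$ set $X\cap\partial D$ lies in a component of $(X\cap E)\setminus\hat B$.
Thus $W$ is c.e.
By Theorem \ref{thm:nonbasis}, it remains to show that a point $x$ lying on no cut arc is covered.

Suppose that $x$ is not a local cut point.
Let $E\ni x$ be a small rational ball, and let $U$ be the component of $x$ in $X\cap E$.
Choose a rational ball $D\ni x$ with $\hat D\subseteq E$ and $X\cap\hat D\subseteq U$.
Since $U\setminus\{x\}$ is connected, it includes a continuum $L\supseteq X\cap\partial D$.
Lemma \ref{lem:bypass} applies to every small enough ball $B\ni x$.
So $x$ is covered with index $0$.

Suppose that $x$ is a local cut point, and let $x\in C_i\setminus\{a,b\}$.
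The component of $x$ in $C_i$ is $\{x\}$, since otherwise it would include a cut arc through $x$.
Hence $x$ has arbitrarily small clopen neighborhoods in $C_i$.
Each of them lies in a small rational open set $D$ with $C_i\cap\partial D=\emptyset$.
So $x$ is covered with index $i$.
\end{proof}

\begin{cor}
The Sierpi\'nski gasket and the Sierpi\'nski carpet have planar $\Pi^0_1$ copies without computable points.
The Menger curve has such a copy in $[0,1]^3$.
\end{cor}

\begin{proof}
The standard copies are computable and effectively locally connected.
The gasket has countably many local cut points, and the other two spaces have none.
\end{proof}

\begin{cor}
A nondegenerate planar Peano continuum has, for all large $A$, a planar $\Pi^0_1(A)$ copy without $A$-computable points if and only if it has empty interior and contains no cut arc.
\end{cor}

\begin{proof}
If it has interior, so does every planar copy, by invariance of domain.
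Otherwise it is a curve, and Theorem \ref{thm:peano} applies.
\end{proof}

\section{Incomputability of General Curves}

Stability can be expressed with countable quantifiers, whereas the definition of persistence quantifies over anchors.
We show that this cannot be avoided, even in dimension one.

\begin{theorem}\label{thm:analytic}
The curves which force computable points form a complete analytic subset of the hyperspace of $Q$.
In particular, this set is not Borel.
\end{theorem}

\begin{proof}
The curves form a Borel set, and we may pass to inner copies by $z\mapsto(z+1)/3$.
By Theorem \ref{thm:main} and Lemma \ref{lem:generic}, an inner compactum $X$ forces computable points if and only if there is $A$ such that, for nonmeager many $(h,p)$, the set $h(X)$ contains a point computable from $A\oplus p^{h(X)}$.
Category quantifiers preserve Borel sets \cite[16.1]{Kec}, so this condition is analytic.

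Let ${\rm Fin}$ be the set of $\alpha\in 2^\nn$ with finitely many $1$'s.
By a theorem of Hurewicz, the nonempty compact sets $S\subseteq 2^\nn$ with $S\not\subseteq{\rm Fin}$ form a complete analytic set \cite[27.B]{Kec}.
We construct a curve $X_S$, continuously in $S$, which forces computable points if and only if $S\not\subseteq{\rm Fin}$.

\begin{construction}
In this proof a {\em graph} consists of a compactum of vertices, a compactum of edges, and continuous source and target maps.
Its {\em realization} is obtained by attaching $(\text{edges})\times[0,1]$ to the vertices along these maps.

Let $\Lambda=\{0\}\cup\{\pm 1/n:n\geq 1\}$.
Call $w,w'\in\Lambda$ {\em adjacent} if they are equal or consecutive in $\Lambda$.
The vertices of the graph $\Gamma$ are the sequences $z\in\Lambda^\nn$, the pairs $(w,k)\in\Lambda\times\nn$, and a point $\infty$ compactifying $\Lambda\times\nn$.
Its edges form three clopen families.
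\begin{itemize}
\item The {\em links} $(z,k)\in\Lambda^\nn\times(\nn\cup\{\infty\})$ go from $z$ to $(z_k,k)$, or to $\infty$ if $k=\infty$.
\item The {\em rungs} $(w,w',k)$, for adjacent $w,w'$ and $k\in\nn$, go from $(w,k)$ to $(w',k)$.
\item The {\em rails} go from $(w,k)$ to $(w,k+1)$, for $w=\pm 1$ and $k\in\nn$.
\end{itemize}
Each of the last two families is compactified by one loop at $\infty$.

For $\alpha\in 2^\nn$, let $m_k(\alpha)$ be the least $m$ such that the first $m$ digits of $\alpha$ include $k+1$ ones, and $m_k(\alpha)=\infty$ if there is none.
With $1/\infty=0$, put
\[F_\alpha=\{z\in\Lambda^\nn:(\forall k)\;|z_k|\leq 1/m_k(\alpha)\},\qquad F_S=\bigcup_{\alpha\in S}F_\alpha.\]
These compact sets depend continuously on $\alpha$ and $S$.
Call the links $(z,0)$ with $z\in F_S$ {\em thin}.
Fix a metric bounded by $1$ on the edge set $E$ of $\Gamma$, and let $\theta(e)$ be the distance from $e$ to the set of thin edges.
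We replace every other edge by a Cantor set of parallel edges.
Namely, $X_S$ is the realization of the graph with the vertices of $\Gamma$ and the edge set
\[\{(e,\theta(e)c):e\in E,\ c\in\mathcal{C}\},\]
where $\mathcal{C}$ is the middle third Cantor set and $(e,u)$ has the endpoints of $e$.
We identify $e$ with $(e,0)$.

The space $X_S$ is arcwise connected, and it is one-dimensional by the countable sum theorem.
All the spaces $X_S$ lie in the realization of the graph with edge set $E\times[0,1]$.
We fix an inner copy of that compactum.
Then $S\mapsto X_S$ is continuous.
Write $X=X_S$, and for $\alpha\in S$ let $Y_\alpha\subseteq X$ be the union of the closed edges $(z,0)$ with $z\in F_\alpha$.
\end{construction}

\begin{claim}
If $S\subseteq{\rm Fin}$, then $X$ does not force computable points.
\end{claim}

We apply Corollary \ref{cor:evade}, in the spatial setting, to the vertex set, to $X$, and to the countably many sets $Y_\alpha$.
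By (T4) it suffices to define the required maps on $X$.
The vertex set is zero-dimensional, so it evades each of its points by Lemma \ref{lem:slide}.

Let $x$ be an interior point of an edge $(e_0,\theta(e_0)c_0)$ with $\theta(e_0)>0$.
There are maps $\kappa:\mathcal{C}\to\mathcal{C}\setminus\{c_0\}$ arbitrarily close to the identity.
The edge maps $(e,\theta(e)c)\mapsto(e,\theta(e)\kappa(c))$ induce arbitrarily small self-maps of $X$ which omit $x$.
So $X$ evades $x$.

Finally, let $x$ be an interior point of an edge of $Y_\alpha$.
Take $k$ so large that $z_k=0$ for all $z\in F_\alpha$.
For $n\geq 1$ define a locally constant map $\gamma:\Lambda\to\Lambda$ by
\[\gamma\Big(\frac{-1}{j}\Big)=\frac{-1}{j},\qquad\gamma\Big(\frac{-1}{n+j}\Big)=\frac{1}{n+1-j}\qquad(1\leq j\leq n),\]
and $\gamma(w)=1$ for all other $w$.
It fixes $\pm 1$ and sends $0$ to $1$.
It preserves adjacency, except that $-1/n$ and $-1/(n+1)$ go to $-1/n$ and $1/n$.

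Apply $\gamma$ to the $k$-th coordinate of each $z\in\Lambda^\nn$ and to the vertices $(w,k)$, and fix the other vertices.
This induces a map $e\mapsto e'$ on all edges of $\Gamma$ except two isolated rungs.
Send these two rungs to the loop $(0,0,k)$.
Choose a clopen set $E_0\subseteq E$ which contains the thin edges and on which $\theta<1/k$.
Send $(e,\theta(e)c)$ to $(e',0)$ if $e\in E_0$, and to $(e',\theta(e')c)$ otherwise.
As $k\to\infty$, these maps of vertices and edges tend to the identity, uniformly in $n$.

Define $f:X\to Q$ by mapping each edge onto its image edge, keeping the parameter $t$.
On the edges over the two exceptional rungs we add the correction $(1-t)(a-v)+t(b-v)$.
Here $v$ is the vertex $(0,k)$, and $a,b\in\{(\pm 1/n,k)\}$ are the images of the source and the target, all regarded as points of $Q$.
Then $f$ is continuous, and its values lie in $Q$ because $X$ is inner.
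The correction tends to $0$ as $n\to\infty$.
So, given $\eta$, we can fix $k$ such that, for every neighborhood $N$ of $X$ and all large $n$, we have $\|f\|<\eta$ and $f(X)\subseteq N$.
Moreover, $f(Y_\alpha)$ lies in the union of the closed edges $(z,0)$ with $z_k=1$.
This compact set is independent of $n$ and omits $x$.
Hence $Y_\alpha$ evades $x$.

\begin{claim}
If $\alpha\in S\setminus{\rm Fin}$, then $X$ has a persistent point.
\end{claim}

For $n\geq 2$, let $\Lambda_n$ be the finite ordered path obtained from $\Lambda$ by identifying all $w$ with $|w|\leq 1/n$, and let $[w]$ be the class of $w$.
Define a finite quotient graph $\Gamma_n$ of $\Gamma$ by replacing $\Lambda$ with $\Lambda_n$, keeping only the first $n$ coordinates of each sequence $z$, and identifying all levels $k\geq n$ with $\infty$.
Let $G_n$ be its realization, with the path metric in which edges have length $1$.
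We have natural maps $\pi_n:X\to G_n$ and $p_{n,l}:G_n\to G_l$ for $l\leq n$.
Since $G_n$ is an ANR, $\pi_n$ extends to a map $\bar\pi_n$ on a neighborhood of $X$ in $Q$.
Fix $\eps$ such that, for all $h\in H_\eps$, the map $\bar\pi_2h$ is defined on $X$ and within $1/20$ of $\pi_2$.

We apply Lemma \ref{lem:test} with this $\eps$, with $Y=Y_\alpha$, and with $O$ the set of points whose edge parameter lies in $(1/3,2/3)$.
Let $y\in Y\cap O$ lie on the edge $(z,0)$, and let $\beta>0$.
Since this edge is thin, the compact sets $\pi_l^{-1}(\pi_l(y))$ decrease to $\{y\}$.
Fix $l\geq 2$ for which this set lies in $B(y;\beta)$.
Since $\alpha\notin{\rm Fin}$, we can fix $n\geq l$ with $n>m_k(\alpha)$ for all $k<l$.
By compactness there is a neighborhood $N$ of $X$ on which $\bar\pi_n$ and $\bar\pi_2$ are defined, such that $p_{n,2}\bar\pi_n$ is within $1/20$ of $\bar\pi_2$ on $N$, and
\begin{equation}\label{eq:fiber}
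\{q\in N:p_{n,l}\bar\pi_n(q)=\pi_l(y)\}\subseteq B(y;\beta).
\end{equation}
Let $h\in H_\eps$ with $h(X)\subseteq N$, and put $\varphi=\bar\pi_nh\res X$.
Then $p_{n,2}\varphi$ has distance less than $1/10$ from $\pi_2$.

We first extract from $\varphi$ a graph homomorphism $\psi:\Gamma\to\Gamma_n$.
Note that $p_{n,2}$ preserves edge parameters.
So, for a vertex $v$, the point $\varphi(v)$ lies within $1/10$ of a unique vertex $\psi(v)$, and $\psi$ is locally constant on vertices.
For an edge $e$, the map $\varphi$ sends $\{e\}\times[1/10,9/10]$ into a single open edge $\psi(e)$ of the same family, and changes the parameter by less than $1/10$.
The image of $\{e\}\times[0,1/10]$ stays within $1/5$ of the vertex set, hence of a single vertex.
Therefore $\psi$ preserves sources, and likewise targets.

The vertices $(\pm 1,0)$ are alone in their fibers under $p_{n,2}$, so $\psi$ fixes them.
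Following the rails, we see that $\psi$ fixes $(\pm 1,k)$ for all $k<n$.
Following the rungs, and using local constancy at $w=0$, we get $\psi(w,k)=(\gamma_k(w),k)$ for $k<n$.
Here $\gamma_k:\Lambda\to\Lambda_n$ is locally constant, preserves adjacency, and fixes both ends.

Let $k<l$ and $m=m_k(\alpha)$.
Counting steps from the ends gives $\gamma_k(-1/m)\leq[-1/m]$ and $\gamma_k(1/m)\geq[1/m]$.
The image of $\{w:|w|\leq 1/m\}$ under $\gamma_k$ is an interval of $\Lambda_n$, by adjacency and local constancy at $0$.
So it contains $[z_k]$.
Hence there is $z'\in F_\alpha$ with $\gamma_k(z'_k)=[z_k]$ for all $k<l$.

For $k<l$, the link $(z',k)$ is sent to a link from $\psi(z')$ to $([z_k],k)$.
So the $k$-th coordinate of $\psi(z')$ is $[z_k]$.
It follows that $\psi$ sends the edge $(z',0)$ to an edge having the same image in $\Gamma_l$ as $(z,0)$.
By the intermediate value theorem, some point $y'$ on the edge $(z',0)$ satisfies $p_{n,l}\varphi(y')=\pi_l(y)$.
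Then $y'\in Y_\alpha$, and $h(y')\in B(y;\beta)$ by (\ref{eq:fiber}).
This proves the claim, and the theorem follows from Corollary \ref{cor:main}.
\end{proof}

\begin{question}
Does Theorem \ref{thm:analytic} remain true for planar curves?
\end{question}

\section{Immediate Consequences}

\subsection{Dendroids}

The main theorem of \cite{Kih} is a short application of Theorem \ref{thm:nonbasis}.
Let $X$ be the planar Cantor fan $\{re^{i\theta}:0\leq r\leq 1,\ \theta\in\mathcal{C}\}$, scaled into the open square.
Let $C_0=X$, and let $C_1$ consist of the vertex.
Lemma \ref{lem:slide} provides escapes for $C_1$.
For $C_0$, take a short basic interval $I$ of $\mathcal{C}$, an open rational interval $I'\supseteq I$ with $I'\cap\mathcal{C}\subseteq I$, and an endpoint $\theta_0$ of $I$.
Let $\hat B$ lie in the open sector over $I'$ and miss the ray of angle $\theta_0$.
Squeezing the angles in $I$ towards $\theta_0$, within $I'$, gives an escape from $B$ whose size is controlled by the length of $I'$.
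These escapes form a c.e.\ set which covers every point.
Hence the fan has a planar $\Pi^0_1$ copy without computable points.

The next result identifies all the fans, and all the smooth dendroids, which fail to force computable points.
Both classes satisfy its hypothesis, by Fugate's theorems on small retractions onto trees \cite{Fu1,Fu2}.

\begin{theorem}
Let $X$ be a curve which admits maps arbitrarily close to the identity into finite graphs contained in $X$.
Then $X$ forces computable points if and only if it contains an arc of stable points.
\end{theorem}

\begin{proof}
Take $X$ inner.
If $\delta$ corresponds to $\eps$ as in (T3), then $S_\eps\subseteq f(X)$ for every map $f:X\to X$ with $\|f\|<\delta$.
In particular, $S_\eps$ lies in a finite graph.

If there is no arc of stable points, then each $S_{1/n}$ is zero-dimensional, and evades its points by Lemma \ref{lem:slide}.
By definition, $X$ evades every unstable point.
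So Corollary \ref{cor:evade} applies.

Otherwise, by the Baire category theorem, some $S_\eps$ includes an arc $I$.
Take a map $f$ from $X$ into a finite graph $T\subseteq X$ with $\|f\|<\delta/3$.
Then $I\subseteq T$, so there is an open $O\subseteq X$ with $\emptyset\neq T\cap O\subseteq I$.
Let $y\in T\cap O$ and $\beta<\delta/3$.
Since finite graphs are ANRs, there are a neighborhood $N$ of $X$ and a map $r:N\to X$ with $\|r\|<\beta$.
If $h\in H_{\delta/3}$ and $h(X)\subseteq N$, then $\|rhf\|<\delta$, so $y\in rh(T)$.
Thus $h(T)$ meets $B(y;\beta)$, and Lemma \ref{lem:test} gives a persistent point.
\end{proof}

\subsection{Homogeneous Spaces}

A space is {\em homogeneous} if its homeomorphisms act transitively on it.
Such a space behaves either like a sphere or like the Cantor set.

\begin{theorem}
Let $X$ be a homogeneous compactum.
Then exactly one of the following holds.
\begin{enumerate}
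\item For all large $A$, every $\Pi^0_1(A)$ copy of $X$ is $A$-computable.
\item For all large $A$, some $\Pi^0_1(A)$ copy of $X$ has no $A$-computable point.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X$ inner.
If $\Per(X)=\emptyset$, then (2) holds by Corollary \ref{cor:main}.
Otherwise all points are persistent, hence stable, and some $S_\eps$ has interior in $X$ by the Baire category theorem.
A homeomorphism of $X$ extends to $Q$, and conjugation shows that it carries $S_\eps$ into some $S_{\eps'}$.
Finitely many such images cover $X$.
So $X=S_\eps$ for a smaller $\eps$.

Now $H_{\eps/2}\times X$ is an anchor, as one sees by applying stability to $g^{-1}h$ as in Lemma \ref{lem:test}.
By translation, every $h\in H$ has a basic neighborhood $\VV_i$ with $Z_{\VV_i}=\VV_i\times X$.
In the proof of Theorem \ref{thm:main}(1) we then have $F_i=K$.
So every $\Pi^0_1(A)$ copy is c.e.\ in $A$ for all large $A$, and (1) holds.
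\end{proof}

\begin{question}
Suppose that $X$ has no persistent point.
Must it have, for all large $A$, a $\Pi^0_1(A)$ copy which is Muchnik complete relative to $A$?
\end{question}

\end{document}
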